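\documentclass[11pt]{article}

\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Finding rooted minors by recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ and $H$ be graphs with $V(H)\subseteq V(G)$, and suppose that the ends of each edge of $H$ are joined by a path in $G$, so that the paths through any one vertex share an end. If such paths always force a rooted $H$-minor, then $H$ is called {\em contractible}. K\"undgen, Pelsmajer and Ramamurthi proved that forests, cycles, $K_4$ and $K_{1,1,3}$ have this property, while certain Theta graphs and all graphs of chromatic number at least 7 do not. We give a short proof of their result that needs no structure theorem for rooted minors. It covers all bipartite graphs and all graphs $K_{1,1,t}$ with no extra work.
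\end{abstract}

\section{Introduction}

Arguments with Kempe chains often produce a path in a graph $G$ for each edge of a graph $H$, and one would like to turn these paths into an $H$-minor. K\"undgen, Pelsmajer and Ramamurthi~\cite{KPR} formalized the problem as follows. Throughout, $V(H)\subseteq V(G)$, and the vertices of $H$ are called {\em roots}.

\begin{definition}
An {\em $H$-scheme} in $G$ consists of a $u,v$-path $P_{uv}$ for each $uv\in E(H)$, such that no path has a root as an internal vertex, and the paths through any given vertex have an end in common. The graph $H$ is {\em contractible} if every graph with an $H$-scheme has a rooted $H$-minor.
\end{definition}

The main result of~\cite{KPR} has two halves. The positive half (Corollary~7.1 there) says that $H$ is contractible if each component has at most one block on more than three vertices, and that block is a cycle, $K_4$, $K_{2,3}$, $K_{1,1,2}$ or $K_{1,1,3}$. The negative half (from Corollary~7.8 and Theorems~7.10 and~7.11) says that $H$ is not contractible if it contains a triangle-free Theta graph with exactly one even path, if some component contains two odd cycles of length at least 5 with at most one common vertex, or if $H$ is not 6-colorable. We prove both halves. The further results of~\cite{KPR}, on weak contractibility and $M'$-contractibility, are not treated here.

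The deepest ingredient of the original proof is a structure theorem of Robertson, Seymour and Thomas~\cite{RST}, used for $K_4$. Kriesell and Mohr~\cite{KM} derived this case instead from a theorem of Fabila-Monroy and Wood~\cite{FW} on 3-connected graphs, by an analysis of small separators. The graph $K_{2,3}$ is handled by case analysis in~\cite{KPR}, and again in recent work of Yu~\cite{Y}. The negative half was deduced in~\cite{KPR} from a characterization of the triangle-free graphs for which a certain scheme with short paths yields a rooted minor.
\medskip

Our proof of the positive half rests on one observation: a scheme is a coloring, and in a minimal graph {\em every} such coloring is proper (Section~\ref{def-sec}). So it is enough to recolor in a way that creates a monochromatic edge. A single recoloring settles all bipartite graphs, and another settles cycles (Section~\ref{bip-sec}). A third passes from $K_{2,t}$ to $K_{1,1,t}$, and a fourth disposes of the small separators for $K_4$ (Section~\ref{clique-sec}). Corollary~\ref{summary} collects these results. In Section~\ref{short-sec} we replace the characterization by one inequality, and obtain the bound 6 from a single odd cycle, without critical graphs. The only tools that we quote are Menger's theorem, depth-first search trees, and the submodularity of the rank of edge sets. Borrowed ideas are credited where they are used.

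\section{Definitions and reductions}\label{def-sec}

Graphs are finite and, unless called multigraphs, simple; see~\cite{Di} for standard terms. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. A rooted $H$-minor is given by a {\em model}: disjoint connected sets $C_v\subseteq V(G)$ with $v\in C_v$, one for each root $v$, such that an edge joins $C_u$ to $C_v$ whenever $uv\in E(H)$. The material in this section is essentially from~\cite{KPR}.

\begin{definition}
A {\em good coloring} of $G$ is a map $V(G)\to V(H)$ that fixes the roots, such that for each $uv\in E(H)$ some $u,v$-path $P_{uv}$ uses only the colors $u$ and $v$. It need not be proper.
\end{definition}

The paths of a good coloring form a scheme, since all paths through a vertex of color $u$ end at $u$. Conversely, a scheme gives a good coloring: color each non-root by a common end of the paths through it, or arbitrarily if there are no such paths.

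Call $G$ {\em reduced} if it has a good coloring, but loses this property whenever a non-root is deleted or contracted into a neighbor. Models lift back through both operations, so to prove that $H$ is contractible we need only consider reduced graphs. {\em From now to the end of Section~\ref{clique-sec}, $G$ is reduced, and a good coloring with paths $P_{uv}$ is fixed.} If $G$ has no non-roots, then it contains $H$ and we are done.

\begin{lemma}\label{reduced}
Every good coloring of $G$ is proper, and every non-root lies on at least two of the paths $P_{uv}$.
\end{lemma}

\begin{proof}
A monochromatic edge does not join two roots, and contracting it leaves a good coloring. A non-root on no path can be deleted. A non-root on just one path can be contracted into a neighbor on that path, which keeps its color.
\end{proof}

Thus the colors alternate along each path. Also, if $u$ has degree 2 in $H$, then both paths ending at $u$ contain all vertices of color $u$.

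\begin{lemma}\label{attach}
If $H$ arises from a contractible graph $H'$ by attaching a $K_2$ or $K_3$ at one vertex $w$, then $H$ is contractible.
\end{lemma}

\begin{proof}
The vertices with colors in $V(H')$ contain a model of $H'$. If the new block is an edge $uw$, then no non-root has color $u$, so $P_{uw}$ is an edge and we take $C_u=\{u\}$. If it is a triangle $uvw$, then the neighbors of $w$ on $P_{uw}$ and $P_{vw}$ are distinct vertices of $P_{uv}$. Deleting an edge of $P_{uv}$ between them splits this path into $C_u$ and $C_v$.
\end{proof}

\begin{lemma}\label{subgraph}
If $H$ is contractible, then so is each subgraph $H'$ of $H$.
\end{lemma}

\begin{proof}
Given a graph $G'$ with an $H'$-scheme, add to it the vertices and edges of $H$ that are not in $H'$. The result has an $H$-scheme, and hence a model of $H$. Each added vertex is a root, and each added edge joins two roots that are not joined in $H'$. So the sets $C_v$ with $v\in V(H')$ form a model of $H'$ in $G'$.
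\end{proof}

\section{Contracting bipartite graphs and cycles}\label{bip-sec}

Forests and $K_{2,3}$ are most easily treated together with all other bipartite graphs. Biswal, Lee and Rao~\cite[Lemma~3.2]{BLR} state an unrooted result of this kind, but the sets constructed in the arXiv version of their proof can overlap, as they do for the graph $M'(C_4)$ of Section~\ref{short-sec}. The present author recalls the statement of Theorem~\ref{bipartite}, and the idea of proving it with graphic matroids on the color classes (there by matroid union), from unrefereed online notes for which no reference can be supplied. Neither is claimed as new.

We need a consequence of Rado's theorem on independent transversals~\cite{R}. The second paragraph of the proof is the standard proof of that theorem.

\begin{lemma}\label{forest}
Let each edge of a loopless multigraph $M$ have a label from a set $W\neq\emptyset$, with every label used. Suppose that no forest in $M$ has more than $|W|$ edges. Then there is a non-empty set $X\subseteq W$ and a forest $F$, consisting of one edge of each label in $X$, that connects the ends of every edge with label in $X$.
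\end{lemma}

\begin{proof}
For an edge set $D$, let $r(D)$ be the largest size of a forest in $D$, and let $D_Y$ be the set of edges in $D$ with labels in $Y$. Write $E=E(M)$, and choose a minimal non-empty $X\subseteq W$ with $r(E_X)\le |X|$. Then $r(E_Y)>|Y|$ for all non-empty proper subsets $Y$ of $X$. As $r$ is monotone and $r(E_X)\ge1$, it follows that $r(E_X)=|X|$.

We may therefore choose a minimal $F\subseteq E_X$ with $r(F_Y)\ge|Y|$ for all $Y\subseteq X$. Suppose that two edges $e_1,e_2\in F$ have the same label $w$. Then there are sets $Y_1,Y_2\subseteq X$ containing $w$ with $r(F_{Y_i}-e_i)\le |Y_i|-1$. Submodularity gives
\[
|Y_1|+|Y_2|-2\ \ge\ r(F_{Y_1\cup Y_2})+r(F_{(Y_1\cap Y_2)-w})\ \ge\ |Y_1|+|Y_2|-1,
\]
which is false. So $F$ has one edge of each label in $X$, and $|F|=r(F)=r(E_X)$. Thus $F$ is a maximal forest in $E_X$.
\end{proof}

\begin{theorem}\label{bipartite}
Every bipartite graph is contractible.
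\end{theorem}

\begin{proof}
Let $A,B$ be the sides of $H$, and let $U,W$ be the sets of non-roots with colors in $A,B$, respectively. We may assume that $|U|\le|W|$ and $W\ne\emptyset$. Define $M$ on $A\cup U$ as follows: for each $w\in W$ and each path $P_{ab}$ through $w$, join the two neighbors of $w$ on $P_{ab}$ by an edge labeled $w$. Edges of $M$ join vertices of equal color, so $M$ has at least $|A|$ components, and its forests have at most $|U|\le|W|$ edges. Take $X$ and $F$ from Lemma~\ref{forest}.

Recolor each $w\in X$ with the color of the ends of its edge in $F$. Every path in $F$ now gives a monochromatic path in $G$ with the same ends. Hence, if $P_{ab}$ with $a\in A$ passes through $w\in X$, then the two neighbors of $w$ on $P_{ab}$ are joined by a path of color $a$. So the new coloring is good. It is not proper, contrary to Lemma~\ref{reduced}.
\end{proof}

For cycles we use the rotation of colors from~\cite{KPR}.

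\begin{theorem}\label{cycle}
Every cycle is contractible.
\end{theorem}

\begin{proof}
Let $H=v_1\dots v_nv_1$ and $P_i=P_{v_iv_{i+1}}$, with indices modulo $n$. Since $P_i$ alternates and contains all vertices of colors $v_i$ and $v_{i+1}$, all color classes have the same size, which we may assume is at least 2. Then the neighbor $w_i$ of $v_i$ on $P_i$ is a non-root of color $v_{i+1}$. For all $i$ at once, give the non-roots of color $v_{i+1}$ the color $v_i$. The interior of $P_{i+1}$ contains $w_i$ and $w_{i+1}$, and now has colors $v_i$ and $v_{i+1}$. So the new coloring is good, and yet $v_iw_i$ is monochromatic.
\end{proof}

\section{Contracting $K_{1,1,t}$ and $K_4$}\label{clique-sec}

The next argument supplies the one edge by which $K_{1,1,t}$ differs from $K_{2,t}$.

\begin{theorem}\label{book}
$K_{1,1,t}$ is contractible for every $t\ge1$.
\end{theorem}

\begin{proof}
Let the parts be $\{x\}$, $\{y\}$ and $T$. By Theorem~\ref{bipartite}, $G$ has a model of $H-xy$. Choose one in which the union of $X=C_x$ and $Y=C_y$ is as large as possible. We may assume that no edge joins $X$ to $Y$.

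We claim that $N(X)=N(Y)$. By maximality, each $z\in N(X)$ lies in some $C_s$ with $s\in T$, and $C_s$ also contains a vertex $w\in N(Y)$. Suppose that $z\neq w$, and let $R$ be a shortest path in $G[C_s]$ from $s$ to $\{z,w\}$. By symmetry, say $R$ ends at $z$. Add to $Y$ the component of $G[C_s]-V(R)$ that contains $w$, and shrink $C_s$ to $V(R)$. This gives a model with larger $X\cup Y$. So $z=w\in N(Y)$, and the claim follows by symmetry.

Recolor all of $X$ with $x$ and all of $Y$ with $y$. For $s\in T$, follow $P_{sx}$ from $s$ until it is about to enter $X\cup Y$. By the claim, we can step into $X$ and continue to $x$ in color $x$. The same works for $P_{sy}$. Finally, $P_{xy}$ has a vertex in $N(X)=N(Y)$. This vertex has color $x$ or $y$, so it both completes a two-colored $x,y$-path and lies on a monochromatic edge. This contradicts Lemma~\ref{reduced}.
\end{proof}

For $K_4$, the plan of reducing to the 3-connected case is that of~\cite{KM}, and the use of a cycle with two crossing paths is due to Fabila-Monroy and Wood~\cite[Lemma~7 and Theorem~8]{FW}. The first step below replaces the separator analysis. The last step is shorter than in~\cite{FW} because one set of the model can be taken to be a single vertex.

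\begin{theorem}\label{K4}
The graph $K_4$ is contractible.
\end{theorem}

\begin{proof}
Call the roots $a,b,c,d$; we permute these names freely between steps.

{\em Step 1: $G$ is 3-connected.} Suppose that $G-S$ is disconnected and $|S|\le2$, where $S$ avoids the colors $c$ and $d$. Let $L$ be a component of $G-S$ that misses $P_{cd}$. Every vertex lies on a path other than $P_{ab}$, so it or a neighbor has color $c$ or $d$. Thus $L$ has a vertex $z$ of color $c$, say. As $z$ is not on $P_{cd}$, it is on both $P_{ac}$ and $P_{bc}$, and both meet $S$ between $z$ and $c$. Hence $S=\{a',b'\}$, with colors $a$ and $b$, and $a,b\in L$. So $P_{ac}$ and $P_{ad}$ leave $L$ at $a'$, while $P_{bc}$ and $P_{bd}$ leave it at $b'$, and none of them returns.

Recolor $L$, using $a$ on the vertices of $P_{ac}$ and $b$ elsewhere. Now $P_{ac}$ joins $a$ to $a'$ in color $a$, and $P_{bd}$ joins $b$ to $b'$ in color $b$. These can replace the initial segments of the four paths, and $L$ contains an $a,b$-path. So the new coloring is good but not proper, a contradiction.

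{\em Step 2: we may assume that a cycle contains all roots.} Let $C$ be a cycle with as many roots as possible, and suppose that it misses $d$. By Menger's theorem there are three paths from $d$ to $C$ that share only $d$. Their ends divide $C$ into three arcs. Each arc has a root in its interior, since otherwise a detour through $d$ would improve $C$. Orient $C$ and remove the last vertex from each arc. The resulting three sets, and the union of the three paths minus $C$, form a model.

{\em Step 3: the model.} Let $a,b,c,d$ lie on $C$ in this order, and consider the disjoint paths $P=P_{ac}$ and $Q=P_{bd}$. Colors play no further role. As long as some edge of $C$ does not join $P$ to $Q$, contract it, and shorten $P$ or $Q$ to a path if necessary. This keeps $P$ and $Q$ disjoint. It never identifies two roots, as the roots on $C$ lie alternately on $P$ and $Q$.

In the end, all vertices of $C$ alternate between $P$ and $Q$. So the two neighbors of $a$ on $C$ lie on $Q$, and each has a neighbor in $P-a$. Deleting an edge of $Q$ between them splits $Q$ into sets $C_b$ and $C_d$. With $C_a=\{a\}$ and $C_c=V(P-a)$ we have a model, which lifts to $G$.
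\end{proof}

This proves the positive half, in a stronger form.

\begin{cor}\label{summary}
Suppose that each component of $H$ has at most one block on more than three vertices, and that each such block is bipartite, a cycle, $K_4$, or some $K_{1,1,t}$. Then $H$ is contractible.
\end{cor}

\begin{proof}
Each component is contractible: start with a largest block, which is covered by the four theorems above, and add the other blocks by Lemma~\ref{attach}. Different components use different colors, so their models can be chosen disjoint.
\end{proof}

\section{Obstructions from short paths}\label{short-sec}

Following~\cite{KPR}, let $M'(H)$ be the graph with two vertices $v,v'$ for each $v\in V(H)$, and with the edges of the path $uv'u'v$ for each $uv\in E(H)$. These paths form an $H$-scheme. We only need to count the vertices of a model, as Kriesell and Mohr~\cite[Section~3]{KM} did for one Theta graph and for certain regular graphs.

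\begin{lemma}\label{count}
Let $H$ be triangle-free, and suppose that $M'(H)$ has a model of $H$. Then $H$ has a non-empty stable set $S$ with $|N(S)|\le|S|$, or an automorphism that maps every vertex to a neighbor.
\end{lemma}

\begin{proof}
Let $n=|V(H)|$ and $S=\{u:|C_u|=1\}$. If $u\in S$ and $uv\in E(H)$, then $C_v$ contains some $w'$ with $uw\in E(H)$. Since $H$ has no triangle, $w'$ is not adjacent to $v$, so $|C_v|\ge3$. Therefore $S$ is stable in $H$, and
\[
2n\ \ge\ \sum_v|C_v|\ \ge\ 2n-|S|+|N(S)|.
\]
We are done unless $S=\emptyset$. In that case $C_v=\{v,\pi(v)'\}$ for a permutation $\pi$ that maps every vertex to a neighbor. For $uv\in E(H)$, an edge $u\pi(v)'$ or $v\pi(u)'$ would give a triangle in $H$. So the edge between $C_u$ and $C_v$ is $\pi(u)'\pi(v)'$, and $\pi$ is an automorphism.
\end{proof}

A {\em Theta graph} is a union of three internally disjoint paths with the same two ends. A path is {\em even} or {\em odd} according to its number of edges.

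\begin{theorem}\label{theta}
Let $H$ be triangle-free, and suppose that it is either
\begin{enumerate}
\item a Theta graph with exactly one even path, or
\item a union of two odd cycles that share exactly one vertex, or of two disjoint odd cycles and a path linking them.
\end{enumerate}
Then $M'(H)$ has no model of $H$. Hence no graph containing $H$ is contractible.
\end{theorem}

\begin{proof}
By Lemma~\ref{subgraph}, it suffices to exclude both outcomes of Lemma~\ref{count}. In case~1, every automorphism fixes the middle vertex of the even path. In case~2, an automorphism with no fixed vertex exchanges the two cycles, but some vertex of one cycle has no neighbor on the other.

Now let $S$ be a non-empty stable set with $|N(S)|\le|S|$. The edges meeting $S$ form a bipartite graph $J$ with at most $2|S|$ vertices and at least $2|S|$ edges, so $J$ has an even cycle. Then we are in case~1, and this cycle consists of the two odd paths. One of their ends lies in $S$ and has degree 3. So $J$ has more edges than vertices, and contains a second even cycle. But $H$ has only one.
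\end{proof}

The first paragraph of the final proof is an argument of Tuza~\cite{T}.

\begin{theorem}\label{six}
Every contractible graph $H$ is 6-colorable.
\end{theorem}

\begin{proof}
Blocks can be colored separately, so by Lemma~\ref{subgraph} we may assume that $H$ is 2-connected. Color each vertex by its depth modulo 6 in a depth-first search tree. Every edge joins a vertex to one of its ancestors. So either this coloring is proper, or $H$ has a cycle $C$ of length $6k+1$ with $k\ge1$.

An {\em ear} is a path that meets $C$ in exactly its two ends and uses no edge of $C$. An odd ear forms with $C$ a Theta graph with exactly one even path, which must contain a triangle by Theorem~\ref{theta}. Thus every odd ear is a chord joining vertices at distance 2 on $C$. It follows that the pattern $1,2,3,\dots,1,2,3,4$ around $C$ properly colors $H[V(C)]$.

If $H-V(C)$ had an odd cycle $D$, then two disjoint paths from $C$ to $D$, together with one of the two arcs of $D$ between their ends, would form an odd ear of length at least 3. So $H-V(C)$ is bipartite, and two more colors suffice.
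\end{proof}

\section{Open questions}

Theorem~\ref{bipartite} settles Questions 2--4 of~\cite{KPR}, which concern bipartite graphs. The arguments above leave the following problems from that paper undecided.

\begin{enumerate}
\item Decide whether $K_5$ and $K_6$ are contractible.
\item Determine the minimal graphs that are not contractible. In particular, are there any besides those in Theorem~\ref{theta}?
\end{enumerate}

\end{document}
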